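# Soliton existence boundary, stability and single soliton selection in the generalized Lugiato-Lefever equation with a lumped filter of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with no fitted parameter, the detuning-dependent loss that a lumped filter imposes on a Kerr soliton, and prove the resulting existence boundary and stability criterion at large detuning. When one side mode is depleted, we prove that in an explicit pump window the single soliton is stable while well-separated multi-soliton states are unstable.

## 1. Introduction

Microresonator frequency combs owe their coherence to dissipative Kerr solitons, which are described by the Lugiato-Lefever equation (LLE). With anomalous dispersion and large detuning $\delta$, solitons require a pump power $F^2\gtrsim 8\delta/\pi^2$ [1]. A lumped spectral filter turns the LLE into a generalized equation (GLLE). Chen et al. [2] and Zhang et al. [3] found numerically that depleting one mode moves this boundary and makes single soliton generation nearly deterministic. In [2] the boundary is modelled by inserting a postulated loss $\alpha_0+C\delta$ into the fold condition of the homogeneous states.

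Several related effects are known from formal or numerical analysis and from experiment. Yi et al. [4] obtained the Lorentzian response of a single perturbed mode and the resulting soliton recoil. Mode interactions can favour single solitons [5], excite breathers [6] and order soliton crystals [7]. Broadband filtering is studied in [8].

Rigorous existence and stability theorems are due to Bengel [9] and to Bengel and de Rijk [10,11], who also construct stable multi-soliton states. These theorems assume equal loss in all modes, so that the linearization is a Hamiltonian operator minus a constant. A filter destroys this structure, and a depleted mode is not a small perturbation in operator norm.

In this work, we combine the reduction strategy of [9,11] with estimates that are uniform in the filter depth. Theorem 1 gives the loss and the existence boundary. Theorem 2 decides the stability of the soliton. Theorem 3 shows that a depleted mode destabilizes multi-soliton states. To our knowledge these are the first such theorems for the GLLE.

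## 2. Existence boundary of GLLE with lumped filter

With the intrinsic loss normalized to one, the GLLE of [2] reads

$$\partial_tE=[-1-i\delta+i\partial_\tau^2+i|E|^2]E-f*E+F,\qquad \tau\in\mathbb R/L\mathbb Z. \tag{1}$$

Put $\varepsilon=1/\delta$, $\ell=L\sqrt\delta$ and $E(t,\tau)=\sqrt\delta\,v(\delta t,\sqrt\delta\,\tau-2p\delta t)$, where $2p$ is a drift speed. Then $v(t,y)$ satisfies

$$i\partial_tv=(D-i\gamma)v-|v|^2v+i\varepsilon^{3/2}F,\qquad y\in\mathbb R/\ell\mathbb Z. \tag{2}$$

The operators $D$ and $\gamma$ multiply the mode $e^{iky}$, $k\in2\pi\mathbb Z/\ell$, by

$$D=\omega_1+\omega_2k+k^2,\qquad \omega=(1,-2p),\qquad \gamma_k=\varepsilon(1+f_k),$$

where $f_k$ is the complex filter function. We write $g=\operatorname{Re}\gamma$ and use $k$ also for $-i\partial_y$.

Fix an arbitrary large $K$. We assume $L\ge1/K$, $|p|\le1-1/K$ and

$$\operatorname{Re}f_k\ge0,\qquad|\operatorname{Im}\gamma_k|\le Kg_k,\qquad \frac1\ell\sum_k\frac{|\gamma_k|}{(1+k^2)(1+k^2+|\gamma_k|)}\le K\varepsilon. \tag{3}$$

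This admits bounded filters and parabolic filters $f_k\propto k^2$. For $L\gtrsim\sqrt\delta$ it also admits any fixed number of notches of unlimited depth. The normalized pump power is

$$Y=\frac{\pi^2F^2}{8\delta\,|1-i\gamma_0|^2},$$

and we assume $Y\le K$. **Throughout, $\delta\ge\delta_0(K)$, and constants in $O(\cdot)$ and $\lesssim$ depend only on $K$.**

Equation (2) has a small homogeneous state $B$. Its modulus increases with $Y$, and $|B/\varepsilon|^2=8Y/\pi^2+O(\varepsilon^2)$.

For variable $\omega$, put $p=-\omega_2/2$ and $\eta=(\omega_1-p^2)^{1/2}$. Let $U_\omega$ be the $\ell$-periodization of the soliton $\sqrt2\,\eta\operatorname{sech}(\eta y)e^{ipy}$. Its Fourier coefficients are $u(k)/\ell$, where

$$u(k)=\sqrt2\,\pi\operatorname{sech}\frac{\pi(k-p)}{2\eta}.$$

An *$N$-soliton state*, $N\le K$, is a steady solution $V$ of Eq. (2) with $\|V-B-U\|_{H^1}\le r_0$. Here $r_0(K)$ is a small constant,

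$$U=\sum_{j=1}^NU_j,\qquad U_j=e^{i\theta_j}U_\omega(\cdot+y_j),$$

and the points $y_j$ are at least $4\eta^{-1}\log\delta$ apart on the ring.

The filter enters the results through the following quantities:

$$\Gamma_k=\frac{\gamma_kD}{D-i\gamma_k},\qquad P_k=\frac{u(k)^2\operatorname{Re}\Gamma_k}{\varepsilon\ell},\qquad A_1=\sum_kP_k,\qquad A_2=\sum_kkP_k, \tag{4}$$

$$\alpha=\frac{A_1}{4\eta},\qquad Y_*(p)=\alpha^2\eta^2\cosh^2\frac{\pi p}{2\eta}. \tag{5}$$

The number $\alpha$ is the detuning-dependent loss.

**Theorem 1.** *Every single soliton state satisfies $A_2(p)=O(\varepsilon)$ and $Y\ge Y_*(p)-O(\varepsilon)$.*

*Conversely, let $A_2(p_*)=0$, with $|p_*|\le1-2/K$ and $|dA_2/dp|\ge1/K$ at $p_*$. Then there is $Y_c=Y_*(p_*)+O(\varepsilon)$ such that, up to translation, the number of single soliton states with $p$ near $p_*$ is exactly zero, one or two for $Y<Y_c$, $Y=Y_c$ or $Y>Y_c$, respectively.*

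### Linear estimates

Regard $\mathbb C$ as $\mathbb R^2$, with pairing $\langle z,z'\rangle=\operatorname{Re}\int z\overline{z'}$ and with $J$ denoting multiplication by $i$, and then complexify. The nonlinearity $\mathcal N(V)=|V|^2V$ becomes a polynomial, with derivative $W_Vz=2|V|^2z+V^2\bar z$.

Let $q=(\theta_1,y_1,\dots,\theta_N,y_N)$ and $\chi_a=\partial U/\partial q_a$. The separation condition and $\ell\gtrsim\varepsilon^{-1/2}$ give, in $L^1\cap L^2$,

$$DU=\mathcal N(U)+O(\varepsilon^2),\qquad D\chi_a=W_U\chi_a+O(\varepsilon^2).$$

The constructions below are analytic in $\omega$, $q$, $B/\varepsilon$ and the spectral parameter $\lambda$. They use only exponential decay, lower bounds on symbols, Neumann series and contractions, all of which persist on complex neighbourhoods of fixed size. By Cauchy's inequality, their error terms may therefore be differentiated in these parameters.

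For $|\lambda|\le\lambda_0$, a small constant, define

$$G(\lambda)=(D-J\gamma-\lambda J)^{-1},\qquad R(\lambda)=G(\lambda)-(D-\lambda J)^{-1},$$

$$\|z\|_g=\|g^{1/2}z\|_2,\qquad \|n\|_*=\inf_{n=n_1+n_2}\big(\|n_1\|_1+\varepsilon^{-1/2}\|n_2\|_2\big).$$

By Eq. (3), $|D-i\gamma_k-i\lambda|\gtrsim1+k^2+|\gamma_k|$. Hence $|R_k|$, $(1+k^2)|R_k|^2$ and $g_k|G_k|^2$ are each bounded by a constant times the summand in Eq. (3). Summing Fourier series gives

$$\begin{gathered}\|Gn\|_{H^1}\lesssim\min(\|n\|_2,\|n\|_*),\qquad \|Rn\|_\infty\lesssim\varepsilon\|n\|_*,\\ \|Rn\|_{H^1}+\|Gn\|_g\lesssim\sqrt\varepsilon\,\|n\|_*.\end{gathered} \tag{6}$$

Thus even a deep filter has a small effect on localized sources.

**Lemma 1.** *Let $\|V-U\|_\infty\lesssim\varepsilon$ and $T(\lambda)=D-J\gamma-\lambda J-W_V$. The problem*

$$T(\lambda)z=n+\sum_a\mu_a\chi_a,\qquad\langle z,\chi_a\rangle=0\ \text{ for all }a$$

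*has a unique solution $(z,\mu)$, written $z=S(\lambda)n$, and $\|z\|_{H^1}+|\mu|\lesssim\|n\|_2$. If $S_0$ and $\mu^0$ refer to the case $\gamma=0$, $V=U$, then*

$$\|(S-S_0)n\|_{H^1}+|\mu-\mu^0|+\|Sn\|_g\lesssim\sqrt\varepsilon\,\|n\|_*. \tag{7}$$

*Proof.* First take $\gamma=0$, $V=U$ and $\lambda=0$. For one soliton on the line, the kernel of the self-adjoint operator $D-W_U$ is spanned by the phase and translation modes [12].

Suppose that $\|z\|_{H^2}+|\mu|=1$ and $n\to0$ along a sequence $\varepsilon\to0$. Taking local limits at each soliton and pairing with the kernel gives $\mu\to0$. Orthogonality then gives $z\to0$ locally. Hence $z=D^{-1}(W_Uz+n+\sum\mu_a\chi_a)\to0$, a contradiction. The problem has index zero, so it is uniformly invertible.

In general, write the equation in $H^1$ as

$$z-G\Big(W_Vz+\sum\mu_a\chi_a\Big)=Gn.$$

By Eq. (6), restoring $\gamma$ and $V$ changes the operator by $O(\sqrt\varepsilon)$ and the right side by $O(\sqrt\varepsilon\|n\|_*)$. Restoring $\lambda$ changes the operator by $O(|\lambda|)$. A Neumann series gives all claims except the $g$-norm bound, which follows from Eq. (6) and $\|W_Vz\|_*\lesssim\|z\|_2$. ∎

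### Reduction to the soliton coordinates

From now on $G=G(0)$ and $R=R(0)$. Define the filtered profile $\Phi=GDU$.

**Lemma 2.** *For each $(p,q,B)$ with $B=O(\varepsilon)$, there is a unique pair $(w,\mu)$, with $w$ orthogonal to all $\chi_a$ and in a fixed small $H^1$ ball, such that $V=B+\Phi+w$ solves*

$$(D-J\gamma)(V-B)=\mathcal N(V)-\mathcal N(B)+\sum_a\mu_a\chi_a. \tag{8}$$

*It satisfies $\|w\|_{H^1}+|\mu|\lesssim\varepsilon$, $\|w\|_g\lesssim\varepsilon^{3/2}$ and*

$$\sum_b\langle\chi_a,\chi_b\rangle\mu_b=\varepsilon\mathcal F_a+O(\varepsilon^2),\qquad \varepsilon\mathcal F_a=-\langle\chi_a,J\Gamma U+B\rangle. \tag{9}$$

*Proof.* By Eq. (6), $r=\Phi-U=RDU$ is $O(\varepsilon)$ in $L^\infty$ and $O(\sqrt\varepsilon)$ in $H^1$. Put $\mathcal E=\mathcal N(V)-\mathcal N(B)-DU$. Then Eq. (8) becomes

$$w=S(0)(\mathcal E-W_Uw),$$

with $S$ taken for the potential $W_U$. The argument of $S$ is $O(\varepsilon)$ in $L^2$ at $w=0$, and its Lipschitz constant is $O(\varepsilon+\|w\|_{H^1})$. The contraction principle gives $w,\mu=O(\varepsilon)$.

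Expanding the cubic gives

$$\|\mathcal E-W_U(r+w+B)\|_*\lesssim\varepsilon^2,\qquad\text{so}\qquad\|\mathcal E\|_*\lesssim\varepsilon.$$

Since $w=G(\mathcal E+\sum\mu_b\chi_b)$, Eq. (6) bounds $\|w\|_g$. It also gives

$$\begin{aligned}\langle D\chi_a,w\rangle&=\Big\langle\chi_a,\mathcal E+\sum_b\mu_b\chi_b\Big\rangle+O(\varepsilon^2)\\&=\langle D\chi_a,r+w+B\rangle+\sum_b\langle\chi_a,\chi_b\rangle\mu_b+O(\varepsilon^2).\end{aligned}$$

The terms in $w$ cancel. As $Dr=J\Gamma U$ and $DB=B$, Eq. (9) follows. ∎

Given an $N$-soliton state, the implicit function theorem adjusts $q$ uniquely, by $O(r_0)$, so that $V-B-\Phi$ is orthogonal to all $\chi_a$. These states therefore correspond to the zeros of $\mu$.

*Proof of Theorem 1.* Let $N=1$ and $\beta=\beta_1+i\beta_2=Be^{-i\theta_1}/\varepsilon$. By the symmetries of Eq. (8), $\mu$ depends only on $(p,\beta)$. Since $\chi_1=JU$ and $\chi_2=JkU$,

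$$\mathcal F_1=-A_1-u(0)\beta_2,\qquad\mathcal F_2=-A_2.$$

The condition $\mu=0$ has the form $\mathcal F+O(\varepsilon)=0$. Together with $|\beta|\ge|\beta_2|$, this proves the first assertion.

Near $p_*$, the implicit function theorem determines $(p,\beta_2)$ as a function of $\beta_1$. This function equals the constant $(p_*,-A_1/u(0))$ up to $O(\varepsilon)$ in $C^2$. Thus $|\beta|^2$ is strictly convex in $\beta_1$, with minimum $8Y_*/\pi^2+O(\varepsilon)$. Prescribing $Y$ prescribes $|\beta|$, which gives the stated count. ∎

## 3. Stability analysis of GLLE with lumped filter

We call a state *stable* if all solutions starting close to it in $H^1$ converge exponentially to a translate of it. We call it *unstable* if its linearization has an eigenvalue with positive real part.

At $\omega=(1,-2p_*)$ define

$$\mathsf m=\frac{\partial(4\eta,4\eta p)}{\partial(\omega_1,\omega_2)}=\frac2\eta\begin{pmatrix}1&p\\p&p^2-\eta^2\end{pmatrix},\qquad\mathsf a=\frac{\partial(A_1,A_2)}{\partial(\omega_1,\omega_2)},$$

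$$\nu_1=\mathsf a_{22}/\mathsf m_{22},\qquad\nu_2=\operatorname{tr}(\mathsf m^{-1}\mathsf a)-\nu_1. \tag{10}$$

Note that $\det\mathsf m=-4$.

**Theorem 2.** *In Theorem 1, let $Y\ge Y_*(p_*)+1/K$ and $|\eta^2-p_*^2|\ge1/K$. One of the two solitons is unstable. For the other, in the time units of Eq. (1), the spectrum lies in $\operatorname{Re}\lambda<-1/2$ apart from four eigenvalues:*

- *the translation eigenvalue $0$;*
- *a real eigenvalue $-2\nu_1+O(\delta^{-1/2})$;*
- *a nonreal conjugate pair with real part $-\nu_2+O(\delta^{-1/2})$.*

*This soliton is stable if $\min(\nu_1,\nu_2)\ge1/K$, and unstable if $\min(\nu_1,\nu_2)\le-1/K$.*

*Proof.* We use the time units of Eq. (2), in which the eigenvalue problem is $T(\lambda)z=0$. The spectrum is discrete.

*Step 1: reduction for any $N$.* Let $e_a=\partial V/\partial q_a=GD\chi_a+\partial_{q_a}w$. Then

$$\|e_a\|_*\lesssim1,\qquad\|e_a\|_g+\|e_a-\chi_a\|_2\lesssim\sqrt\varepsilon,\qquad\|e_a-\chi_a\|_\infty\lesssim\varepsilon.$$

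Differentiating Eq. (8) at $\mu=0$ gives $T(0)e_a=\sum_b(\partial_{q_a}\mu_b)\chi_b$. Hence the functions $z_b=e_b+\lambda S(\lambda)Je_b$ form a basis of the solutions of $T(\lambda)z\in\operatorname{span}\{\chi_a\}$.

By the Schur complement formula [13], the eigenvalues in $|\lambda|\le\lambda_0$ are, with multiplicity, the zeros of $\det\mathcal M$, where $\mathcal M_{ab}=\langle e_a,T(\lambda)z_b\rangle$. The transpose of $T(\lambda)$ is $T(0)+(2g+\lambda)J$, and the range of $S$ is orthogonal to the $\chi_a$. Therefore

$$\mathcal M_{ab}=\langle e_a,T(0)e_b\rangle-\lambda\langle e_a,Je_b\rangle+2\lambda\langle gJe_a,SJe_b\rangle+\lambda^2\langle Je_a,SJe_b\rangle. \tag{11}$$

The first pairing is $\varepsilon\,\partial_{q_b}\mathcal F_a+O(\varepsilon^2)$ by Eq. (9). The second is antisymmetric and $O(\varepsilon)$. By Eq. (7), the third is $O(\varepsilon)$ and the fourth is $\langle J\chi_a,S_0(\lambda)J\chi_b\rangle+O(\sqrt\varepsilon)$.

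For the two modes $b=1,2$ of soliton $j$, we have $J\chi_b=-k^{b-1}U_j$. Differentiating the soliton equation in $\omega_b$ gives

$$S_0(0)J\chi_b=\partial_{\omega_b}U_j+O(\varepsilon^2).$$

The required orthogonality holds because $U_\omega$ has real Fourier coefficients. Consequently,

$$\mathcal M(\lambda)=\varepsilon\,\partial_q\mathcal F-\tfrac12\lambda^2\operatorname{diag}(\mathsf m,\dots,\mathsf m)+O(\varepsilon^{3/2})\qquad\text{for }\lambda=O(\sqrt\varepsilon). \tag{12}$$

*Step 2: the four small eigenvalues.* Let $N=1$ and expand $\mathcal M=\sum_n\lambda^n\mathcal M_n$. The coefficients are real.

We need the third pairing in Eq. (11) more precisely. The function $z=S(0)Je_b$ and the derivative of $\Phi$ satisfy

$$z=G\Big(Je_b+W_Vz+\sum\mu_c\chi_c\Big),\qquad\partial_{\omega_b}\Phi=G\big(-k^{b-1}\Phi+W_U\partial_{\omega_b}U+O(\varepsilon^2)\big).$$

By Eq. (7), $z-\partial_{\omega_b}U$ and these $\mu_c$ are $O(\sqrt\varepsilon)$. Also $Je_b+k^{b-1}\Phi=J\partial_{q_b}w$. The two arguments of $G$ therefore differ by $O(\sqrt\varepsilon)$ in $\|\cdot\|_*$, so $\|z-\partial_{\omega_b}\Phi\|_g\lesssim\varepsilon$.

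Since $\operatorname{Re}\Gamma=gD^2/|D-i\gamma|^2$, we have $\varepsilon A_a=\langle gk^{a-1}\Phi,\Phi\rangle$. It follows that

$$2\langle gJe_a,z\rangle=-\varepsilon\,\mathsf a_{ab}+O(\varepsilon^{3/2}).$$

Next, $S_0'(0)=S_0(0)JS_0(0)$. The leading part of $\mathcal M_3$ is therefore $\langle\partial_{\omega_a}U,J\partial_{\omega_b}U\rangle=0$. With $\kappa=u(0)\beta_1$, we obtain

$$\mathcal M_0=\begin{pmatrix}\varepsilon\kappa+O(\varepsilon^2)&0\\O(\varepsilon^2)&0\end{pmatrix},\qquad\mathcal M_1=-\varepsilon\mathsf a+\varepsilon\mathsf s+O(\varepsilon^{3/2}),$$

$$\mathcal M_2=-\tfrac12\mathsf m+O(\sqrt\varepsilon),\qquad\mathcal M_3=O(\sqrt\varepsilon).$$

Here $\mathsf s$ is bounded and antisymmetric. The zero column is exact, by translation invariance.

Put $\Omega^2=\kappa\mathsf m_{22}/2$. It is bounded away from zero and has opposite signs on the two solitons. As $\mathsf s_{22}=\operatorname{tr}(\mathsf m^{-1}\mathsf s)=0$,

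$$-\lambda^{-1}\det\mathcal M=\varepsilon^2c_0+\varepsilon c_1\lambda+\varepsilon c_2\lambda^2+c_3\lambda^3+c_4\lambda^4+O(\lambda^5),$$

with real coefficients

$$(c_0,\dots,c_4)=\big(2\Omega^2\nu_1,\ \Omega^2,\ 2\nu_1+2\nu_2,\ 1,\ 0\big)+O(\sqrt\varepsilon).$$

By Rouché's theorem there are exactly four eigenvalues in $|\lambda|\le\lambda_0$. One is zero. With $\lambda=\sqrt\varepsilon\,x$, the others solve

$$c_3x^3+c_1x+2\sqrt\varepsilon\,[\Omega^2\nu_1+(\nu_1+\nu_2)x^2]=O(\varepsilon).$$

If $\Omega^2<0$, there is a positive root. If $\Omega^2>0$, the roots of $c_3x^3+c_1x$ are zero and a purely imaginary pair. The bracket shifts them by $-2\sqrt\varepsilon\,\nu_1$ and $-\sqrt\varepsilon\,\nu_2$, respectively, up to $O(\varepsilon)$. Multiplying $\lambda$ by $\delta$ gives the stated eigenvalues.

*Step 3: the remaining spectrum.* Suppose that along a sequence $\varepsilon\to0$ there are eigenvalues with $\operatorname{Re}\lambda\ge-\varepsilon/2$ and $|\lambda|\ge\lambda_0$. By conjugation, assume $\operatorname{Im}\lambda\le0$. In the components $z_\pm$ corresponding to $z$ and $\bar z$,

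$$\begin{aligned}(\lambda+iD+\gamma)z_+&=i(2|V|^2z_++V^2z_-),\\(\lambda-i\tilde D+\tilde\gamma)z_-&=-i(2|V|^2z_-+\bar V^2z_+),\end{aligned} \tag{13}$$

where $\tilde D(k)=D(-k)$, $\tilde\gamma_k=\overline{\gamma_{-k}}$ and $\tilde g=\operatorname{Re}\tilde\gamma$.

Normalize $\|Uz\|_2+\sqrt\varepsilon\|z\|_2=1$. The right sides are then bounded in both $L^2$ and $\|\cdot\|_*$. By Eq. (3), the second symbol has modulus $\gtrsim|\lambda|+1+k^2+|\tilde\gamma_k|$. As in Eq. (6),

$$\|z_-\|_2\lesssim(1+|\lambda|)^{-1},\qquad\|z_-\|_{\tilde g}^2\lesssim\varepsilon.$$

Multiply the two equations by $\bar z_+$ and $\bar z_-$, integrate, and take real parts. The right sides coincide, so

$$\operatorname{Re}\lambda\,\|z_+\|_2^2+\|z_+\|_g^2=\operatorname{Re}\lambda\,\|z_-\|_2^2+\|z_-\|_{\tilde g}^2.$$

Since $g\ge\varepsilon$, this bounds $\|z_+\|_2$. The normalization now forces $\|Uz\|_2\to1$.

Suppose first that $\lambda$ stays bounded. Then $z=G(\lambda J+W_V)z$ is bounded in $H^1$, and it has a nonzero local limit in $H^1(\mathbb R)$ around the soliton. The contribution of $R$ vanishes against test functions, by Eq. (6) for the transpose. The limit is an $L^2$ eigenfunction of the linearized cubic Schrödinger equation with nonzero eigenvalue. No such eigenfunction exists [14,15].

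Suppose next that $|\lambda|\to\infty$, and put $\Lambda=|\lambda|^{1/4}$. Modes with $|\lambda+iD+\gamma_k|>\Lambda$ contribute $O(1/\Lambda)$ to $\|z_+\|_2$. On the other modes, $\operatorname{Re}\lambda$, $|\gamma_k|$ and $|\operatorname{Im}\lambda+D|$ are $O(\Lambda)$, so these modes lie in two intervals of length $O(1/\Lambda)$. By Cauchy-Schwarz they contribute $O((1/\Lambda+1/\ell)^{1/2})$ to $\|z_+\|_\infty$. Thus $\|Uz\|_2\to0$, again a contradiction.

*Step 4: nonlinear stability.* Fix $\varepsilon$ and let $\operatorname{Re}\lambda\ge-\varepsilon/2$, $\operatorname{Im}\lambda\le0$. The first diagonal block of Eq. (13), including $-2i|V|^2$, has an inverse of norm at most $2/\varepsilon$, by accretivity. The inverse of the second is $O(1/|\lambda|)$ for large $|\lambda|$. Eliminating $z_-$ bounds the resolvent in $L^2$ for large $|\lambda|$. Since $V$ is smooth, commuting with $\partial_y$ gives such a bound in $H^1$.

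A semigroup on a Hilbert space decays exponentially if its generator has a uniformly bounded resolvent on the closed right half-plane [16]. Hence, when $\min(\nu_1,\nu_2)\ge1/K$, the linearized flow contracts the spectral complement of $\partial_yV$ by a factor $1/4$ in some time $t_0$.

The nonlinear flow over time $t_0$ differs from the linear flow by a quadratic error. A translation absorbs the $\partial_yV$ component, also with a quadratic error. Each step therefore halves the distance to the translates of $V$, and the successive shifts are summable. ∎

**Corollary.** *Let $f_k$ be real.*

*(a) If $f_k=f_{-k}$, then $p_*=0$, and a stable soliton exists for $\alpha^2+1/K\le Y\le K$.*

*(b) Let the filter act on one mode $k_0\in(0,K]$. To leading order, $p_*$ is the unique root of $4\eta p+k_0P_{k_0}=0$ in $(-1,1)$, and it is negative. The second soliton of Theorem 2 is stable if $2p^2+k_0|p|\le1$. It has an oscillatory instability for $|p|$ slightly below $1/\sqrt2$, and a real instability for $|p|>1/\sqrt2$.*

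*Proof.* Put

$$s=\frac{k-p}\eta,\qquad\xi=\frac\pi2\tanh\frac{\pi s}2,\qquad\sigma=\frac{2g^2}{(D^2+g^2)(1+s^2)}.$$

Differentiating Eq. (4) gives

$$\eta^2\partial_{\omega_1}\log P_k=\sigma+\xi s,\qquad\eta^2\partial_{\omega_2}\log P_k=\sigma k-\xi(\eta-ps).$$

The inequality $\tanh x\ge x/(1+x^2/3)$ for $x\ge0$ implies $|\xi|\ge(\pi^2/8)\sigma|s|$.

(a) Symmetry gives $A_2(0)=0$. At $p=0$,

$$2\nu_1=\sum_kP_k(\xi k-\sigma k^2),\qquad2\nu_2=\sum_kP_k(\xi k+\sigma).$$

Both are at least $(1-8/\pi^2)\sum_kP_k\xi k$. By Eq. (3), all but a fraction $O(\varepsilon)$ of the modes with $|k|\le2$ have $g_k\le1$, and hence $P_k\gtrsim1/\ell$. Thus $\nu_1,\nu_2\gtrsim1$ and $dA_2/dp=4\nu_1\gtrsim1$. Theorem 2 applies with a larger $K$.

(b) Write $P=P_{k_0}$. Then $(A_1,A_2)=(4\eta+P,\,4\eta p+k_0P)+O(\sqrt\varepsilon)$, together with derivatives. To this order,

$$\nu_1=1+\frac{k_0P[\xi(\eta-ps)-\sigma k_0]}{2\eta(\eta^2-p^2)},\qquad\nu_2=1+\frac{P(\eta+ps)[\sigma(\eta+ps)+\xi(\eta s-p)]}{2\eta(\eta^2-p^2)}.$$

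The function $4\eta p+k_0P$ is positive for $p\ge0$ and negative near $p=-1$. At a root, $k_0P=4\eta|p|$, and the bracket in $\nu_1$ is at least $\xi s|p|$.

If $|p|<\eta$, this gives $\nu_1\ge1$. If $|p|>\eta$, then $s,\xi>1$, and so $\nu_1<-1$. In both cases, and also at $|p|=\eta$, we get $dA_2/dp=-2\mathsf a_{22}>0$. The root is therefore simple and unique.

The condition $2p^2+k_0|p|\le1$ means $\eta+ps\ge0$, which gives $|p|<\eta$ and $\nu_2\ge1$. At $|p|=\eta$ we have $s>1$, so $\eta+ps<0$ while the bracket in $\nu_2$ is positive. Hence $\nu_2\to-\infty$ as $|p|\uparrow1/\sqrt2$. ∎

For a notch of depth $f$ on a fixed nonzero mode number, $k_0$ and $p_*$ are $O(1/\ell)$. The soliton is then stable above its boundary, in the range of Theorem 2, and Eq. (5) becomes

$$\boxed{F_c^2=\frac{8\delta}{\pi^2}\,\alpha(\delta)^2,\qquad\alpha(\delta)=1+\frac{\pi^2}{2L}\,\frac{f\,\delta^{3/2}}{\delta^2+f^2}+O(\delta^{-1/2}).} \tag{14}$$

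The error is uniform in $f\ge0$ when $L\gtrsim\sqrt\delta$.

## 4. Multi-soliton states of GLLE with a depleted mode

A side-mode notch cannot remove all multi-soliton states. If $N$ does not divide the filtered mode number, a field of period $L/N$ has no component in that mode. Theorem 1 on the shorter, unfiltered ring then gives $N$-soliton states down to $Y=1+O(\varepsilon)$. The filter does, however, change their stability.

**Theorem 3.** *Let $L\ge\sqrt\delta/K$, and let the filter have real depth $f$ on a single mode $k_0\in[1/K,1-1/K]$. Put*

$$\rho=2\pi^2(1+k_0^2)\operatorname{sech}^2\!\Big(\frac{\pi k_0}2\Big)\frac{\sqrt\delta}{L}.$$

*Suppose that $Y$ lies in the window*

$$1<Y<1+\tfrac9{64}(1-k_0)^4\rho^2, \tag{15}$$

*at distance at least $1/K$ from its ends. There is $C(K)$ such that, for $\delta\ge C$ and $f\ge C\delta$:*

- *a stable single soliton exists;*
- *every $N$-soliton state with $2\le N\le K$ is unstable, with growth rate at least $\sqrt\delta/C$ in the time units of Eq. (1).*

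*Proof.* Condition (3) holds with a larger constant. As $f/\delta\to\infty$, we have $\Gamma_{k_0}\to iD(k_0)$. Thus $P_{k_0}\to0$, $p_*\to0$ and $Y_*\to1$, and the Corollary gives the stable single soliton.

For the second claim, take any sequence of $N$-soliton states with $\delta\to\infty$ and $f/\delta\to\infty$. It suffices to find, along a subsequence, eigenvalues of Eq. (2) with $\operatorname{Re}\lambda/\sqrt\varepsilon$ tending to a positive limit.

Write $k=k_0$, $\psi_j=\theta_j+ky_j$ and $\beta^{(j)}=Be^{-i\theta_j}/\varepsilon$. Pass to a subsequence on which all phases and bounded parameters converge. On the unfiltered modes $\Gamma=\varepsilon+O(\varepsilon^2)$. Hence Eq. (9) tends, together with its $q$-derivatives, to

$$\mathcal F_{\theta_j}=-4\eta+I_j-u(0)\operatorname{Im}\beta^{(j)},\qquad\mathcal F_{y_j}=-4\eta p+kI_j,$$

$$I_j=\frac{D(k)u(k)^2}{\varepsilon\ell}\sum_l\sin(\psi_l-\psi_j).$$

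In a steady state all $\mathcal F$ vanish in the limit. Since $\sum_jI_j=0$, we get $p=0$, and then $I_j=0$ for every $j$. The prefactor in $I_j$ therefore equals $\rho$. Moreover,

$$\kappa_j:=u(0)\operatorname{Re}\beta^{(j)}=\pm\kappa,\qquad\kappa=4\sqrt{Y-1},$$

and the window (15) says that $0<\kappa<\tfrac32(1-k)^2\rho$.

Let $\mathsf H=(\partial I_j/\partial\psi_l)$, a real symmetric matrix. Put $\lambda^2=\varepsilon X$, and denote the perturbations of the coordinates by $\hat\theta$, $\hat y$ and $\hat\psi=\hat\theta+k\hat y$. Since $\mathsf m=\operatorname{diag}(2,-2)$, the limit of Eq. (12) is

$$X\hat\theta_j=\kappa_j\hat\theta_j+(\mathsf H\hat\psi)_j,\qquad X\hat y_j=-k(\mathsf H\hat\psi)_j. \tag{16}$$

By Hurwitz's theorem, it suffices to find an eigenvalue $X\notin(-\infty,0]$.

Put $c=1-k^2$. Where the denominators below do not vanish, a nonzero solution of

$$\mathsf H\hat\psi=\Lambda(X)\hat\psi,\qquad\Lambda(X)=\operatorname{diag}\frac{X(X-\kappa_j)}{cX+k^2\kappa_j} \tag{17}$$

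yields a solution of Eq. (16), with $\hat\theta_j=X\hat\psi_j/(cX+k^2\kappa_j)$. Let $Z=\sum_je^{i\psi_j}$. The conditions $I_j=0$ say that every $Ze^{-i\psi_j}$ is real.

*Case 1: the $e^{i\psi_j}$ are not all equal.* We first show that the largest eigenvalue of $\mathsf H$ is at least $3\rho/2$.

If $Z=0$, then $\mathsf H_{jl}=\rho\cos(\psi_j-\psi_l)$. This matrix is positive semidefinite, with trace $N\rho$ and rank at most $\min(2,N-1)$, which gives the bound.

If $Z\ne0$, then $e^{i\psi_j}=d_jZ/|Z|$ with $d_j=\pm1$, and $\mathsf H=\rho(dd^T-|Z|\operatorname{diag}d)$. The nonzero vector $Nd-|Z|\mathbf 1$ has eigenvalue $N\rho$.

Now set $X_0=k\kappa/(1-k)$. The denominators in Eq. (17) are positive for $X\ge X_0$, and every entry of $\Lambda(X_0)$ is at most $\kappa/(1-k)^2<3\rho/2$. The largest eigenvalue of $\mathsf H-\Lambda(X)$ is therefore positive at $X_0$ and tends to $-\infty$ as $X\to\infty$. It vanishes at some $X>0$.

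*Case 2: all $e^{i\psi_j}$ are equal.* Here $\mathsf H=\rho(\mathbf 1\mathbf 1^T-N\,\mathrm{Id})$.

If no $\kappa_j$ is negative, then $\hat\theta=\mathbf 1$, $\hat y=0$ gives $X=\kappa$.

If at least two are negative, take $\hat\psi$ to be the difference of two corresponding unit vectors. Equation (17) becomes

$$X(X+\kappa)+N\rho(cX-k^2\kappa)=0,$$

which has a root in $(0,k^2\kappa/c)$.

If exactly one is negative, restrict Eq. (16) to vectors that are constant on the other $N-1$ indices. The characteristic polynomial on this four-dimensional invariant space is

$$X\big[X^3+N\rho cX^2-\big(\kappa^2+(N-2)\rho\kappa\big)X+N\rho k^2\kappa^2\big].$$

It has a negative coefficient, so its roots cannot all lie in $(-\infty,0]$. ∎

## 5. Discussion

The soliton drives the filtered mode off resonance, and $\Gamma_k$ measures how that mode acts back on the soliton. Its real part is a loss. For weak filters this reduces to the usual spectral average of soliton perturbation theory, and for one mode it has the Lorentzian form found formally in [4].

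Equation (14) shows that the added loss is not linear in the detuning. It grows like $\delta^{3/2}$ for $\delta\ll f$, which is consistent with the rising loss postulated in [2]. It then peaks at $\delta=\sqrt3f$ and decays. At fixed detuning it is largest at $f=\delta$, and it vanishes under complete depletion because the mode no longer holds any light.

Under complete depletion the imaginary part of $\Gamma_k$ survives and couples solitons at any distance. Near the existence boundary the pump locks their phases only weakly, with stiffness $4\sqrt{Y-1}$, and the coupling overcomes this locking. A lone soliton has no partner and stays stable. Since $Y$ decreases during a forward detuning scan, the window (15) is the last part of the soliton range that the scan visits. This supplies a mechanism for the selection observed in [2,3]. The parameters of [2] convert to $L\approx30$ and $F^2\lesssim34$, with $k_0\approx0.3$ near $\delta=40$, which fits the scaling assumed here.

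The theorems are asymptotic, and we give no numerical value of $\delta_0$. The window (15) is sufficient and is not claimed to be optimal. Theorem 3 does not cover bound states with overlapping tails or time-dependent attractors, and it does not give the probability that a scan ends in a single soliton.

In summary, at large detuning the existence boundary and stability of filtered Kerr solitons follow from the explicit sums in Eq. (4), for any filter depth. In the window (15), a depleted side mode leaves the single soliton as the only stable state among well-separated soliton states of bounded soliton number.

## References

1. I. V. Barashenkov and Yu. S. Smirnov, "Existence and stability chart for the ac-driven, damped nonlinear Schrödinger solitons," Physical Review E, 54: 5707 (1996).
2. N. Chen, B. Zhang, H. Yang, X. Lu, S. He, Y. Hu, Y. Chen, X. Zhang and J. Xu, "Stability analysis of generalized Lugiato-Lefever equation with lumped filter for Kerr soliton generation in anomalous dispersion regime," arXiv:2107.12686 (2021).
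3. B. Zhang et al., "Non-Hermitian singularities induced single-mode depletion and soliton formation in microresonators," arXiv:2107.12620 (2021).
4. X. Yi et al., "Single-mode dispersive waves and soliton microcomb dynamics," Nature Communications, 8: 14869 (2017).
5. C. Bao et al., "Spatial mode-interaction induced single soliton generation in microresonators," Optica, 4: 1011 (2017).
6. H. Guo et al., "Intermode breather solitons in optical microresonators," Physical Review X, 7: 041055 (2017).
7. C. Silvestri et al., "Soliton crystal formation in Kerr cavities with an avoided mode crossing: a theoretical study," arXiv:2606.03202 (2026).
8. M. Bataille-Gonzalez, M. G. Clerc, B. Kostet, Y. Soupart and M. Tlidi, "Dissipative soliton combs with spectral filtering," Physical Review A, 112: 023504 (2025).
9. L. Bengel, "Stability of solitary wave solutions in the Lugiato-Lefever equation," arXiv:2312.08205 (2023).
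10. L. Bengel and B. de Rijk, "Existence and stability of soliton-based frequency combs in the Lugiato-Lefever equation," arXiv:2502.03189 (2025).
11. L. Bengel and B. de Rijk, "Dissipative bright and dark pulses under periodic forcing," arXiv:2608.14077 (2026).
12. M. I. Weinstein, "Modulational stability of ground states of nonlinear Schrödinger equations," SIAM Journal on Mathematical Analysis, 16: 472 (1985).
13. J. Sjöstrand and M. Zworski, "Elementary linear algebra for advanced spectral problems," Annales de l'Institut Fourier, 57: 2095 (2007).
14. D. J. Kaup, "Perturbation theory for solitons in optical fibers," Physical Review A, 42: 5689 (1990).
15. S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, "Spectra of linearized operators for NLS solitary waves," SIAM Journal on Mathematical Analysis, 39: 1070 (2007).
16. J. Prüss, "On the spectrum of $C_0$-semigroups," Transactions of the American Mathematical Society, 284: 847 (1984).
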